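\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\near}{\mathrm{near}}
\title{Uniform bounds for Riesz transforms of\\ Dunkl Hermite expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Riesz transforms for Dunkl Hermite expansions are bounded on $L^p(\R^d,d\mu_\kappa)$, $1<p<\infty$, uniformly in the root system and the multiplicity. In the usual coordinates, the norm of each transform is bounded by a constant depending only on $p$. The vector of transforms has norm at most $C_p\,d^{(1/p-1/2)_+}\log^{|1-2/p|}(d+4)$, and the power of $d$ is optimal. In particular there is no dimension-free estimate for the vector when $p<2$. We also find the weak type $(1,1)$ constant up to a logarithmic factor.
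\end{abstract}

\section{Introduction.}
Riesz transforms for the Dunkl harmonic oscillator go back to Nowak and Stempak \cite{NS}, who treated the group $\Z_2^d$. Amri \cite{Am} proved their $L^p$ boundedness, $1<p<\infty$, for every reflection group. His constants depend on the dimension, the root system and the multiplicity, whereas for the Hermite operator they depend only on $p$ \cite{HRST}. We ask how much of this dependence is really present. Our method is to split the reflection part of the Dunkl gradient into two sums, one controlled by the carr\'e du champ and the other by a Hardy inequality.

Let $R\subset\R^d$ be a reduced root system with $|\alpha|^2=2$ for all $\alpha\in R$. Let $R_+$ be a positive subsystem, $\sigma_\alpha$ the reflections, $G$ the group they generate, and $\kappa\geq0$ a $G$-invariant function on $R$. We write $\alpha(x)=\langle\alpha,x\rangle$ and $\sigma_\alpha u=u\circ\sigma_\alpha$. The Dunkl operators \cite{Du} and the associated measure are
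\[
T_j^\kappa u=\partial_ju+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\frac{u-\sigma_\alpha u}{\alpha(x)},\qquad
d\mu_\kappa=w_\kappa\,dx,\quad w_\kappa(x)=\prod_{\alpha\in R_+}|\alpha(x)|^{2\kappa(\alpha)},
\]
and $\|\cdot\|_p$ is the norm of $L^p(\R^d,d\mu_\kappa)$. With $\Delta_\kappa=\sum_j(T_j^\kappa)^2$, $L_\kappa=-\Delta_\kappa+|x|^2$ and $\delta_j^\kappa=T_j^\kappa+x_j$, the Riesz transforms are
\[
R_j^\kappa=\delta_j^\kappa L_\kappa^{-1/2},\qquad \RR^\kappa=(R_1^\kappa,\dots,R_d^\kappa),\qquad R_\xi^\kappa=\sum_j\xi_jR_j^\kappa\quad(\xi\in\R^d).
\]
Vectors are measured in the Euclidean norm.

Roots of multiplicity zero play no role, so we delete them and assume $\kappa>0$. Let $d_R\leq d$ be the rank of $R$, and $h$ the largest Coxeter number of its irreducible components. If $R$ is empty we put $d_R=1$ and $h=2$. We call a $G$-orbit of roots \emph{classical} if it is isometric to
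\begin{equation}\label{cl}
A_{n-1}=\{e_a-e_b\}\quad\text{or}\quad D_n=\{\pm e_a\pm e_b\}\qquad(1\leq a\neq b\leq n),\quad n\geq5 .
\end{equation}
We say that $R$ is in \emph{standard position} if each classical orbit is given by \eqref{cl} for some $n$ of the coordinate vectors of $\R^d$. This covers the usual realizations of $A_{d-1}$, $B_d$, $D_d$ and their products, and all realizations of systems without classical orbits. Finally we put
\[
\ell=\max\log\big(e+n\min(1,k)\big)\leq\log(d_R+4),
\]
where the maximum is over the classical orbits and $k$ is the value of $\kappa$ on the orbit. If there is no classical orbit, $\ell=1$. The main results are the following.

\begin{thm}\label{th1}
Let $1<p<\infty$. There is a constant $C_p$, depending only on $p$, such that for every $d$, every $R$ in standard position and every $\kappa$,
\[
\|R_j^\kappa f\|_p\leq C_p\|f\|_p,\qquad 1\leq j\leq d .
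\]
\end{thm}

\begin{thm}\label{th2}
Let $1<p<\infty$. There is a constant $C_p$, depending only on $p$, such that for all $d$, $R$, $\kappa$ and all unit vectors $\xi$,
\[
\|R_\xi^\kappa f\|_p\leq C_p\,\ell^{|1-\frac2p|}\|f\|_p,\qquad
\|\RR^\kappa f\|_p\leq C_p\,d_R^{(\frac1p-\frac12)_+}\,\ell^{|1-\frac2p|}\|f\|_p .
\]
\end{thm}

\begin{thm}\label{th3}
There is an absolute constant $C$ such that, for $f\in L^1\cap L^2$ and $\lambda>0$,
\[
\lambda\,\mu_\kappa\{|\RR^\kappa f|>\lambda\}\leq C\sqrt{d_R}\,\log^2(2h)\,\|f\|_1 .
\]
\end{thm}

The powers of $d_R$ are optimal for every root system.

\begin{thm}\label{th4}
There is an absolute constant $c>0$ such that, if $R\neq\emptyset$ and $\kappa\equiv k>0$,
\[
\|\RR^\kappa\|_{L^p\to L^p}\geq\frac{c\,k}{1+k}\,d_R^{\frac1p-\frac12}\quad(1<p\leq2),\qquad
\|\RR^\kappa\|_{L^1\to L^{1,\infty}}\geq\frac{c\,k^2}{(1+k)^2}\sqrt{d_R}.
\]
\end{thm}

For $G=\Z_2^d$ and $\kappa\equiv k\geq1$, the norm of $\RR^\kappa$ is therefore of exact order $d^{1/p-1/2}$ for $1<p\leq2$, and the weak type constant is of exact order $\sqrt d$. For $p\geq2$ the norm is at most $C_p$.

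All four theorems also hold for the transforms $T_j^\kappa(-\Delta_\kappa)^{-1/2}$ (see Section \ref{last}), for which the closest earlier estimates were obtained. Hejna \cite{He} bounded their vector by $C_p(1+\sum_{R_+}\kappa(\alpha))$. D'Emilio and Wick \cite{DW} obtained $C_p(1+\sum_{R_+}\kappa(\alpha)\alpha_j^2)^{1/2}$ for one transform, and $C_p\|I+\sum_{R_+}\kappa(\alpha)\alpha\otimes\alpha\|^{1/2}$ for the vector when $p\geq2$. These papers have bounds uniform in $\kappa$ for $G$-invariant functions and, in \cite{DW}, for $d=1$. Mukherjee \cite{Mu} proved the weak type inequality with constant $|R_+|+2$, and also treated Dunkl Schr\"odinger operators.

For $A_{d-1}$ with multiplicity $k$, the bounds of \cite{DW} have order $\sqrt{1+kd}$. We replace them by $1$ for $R_j^\kappa$ and by $(\log d)^{1-2/p}$ for the vector. The constant of \cite{Mu} has order $d^2$, which we replace by $\sqrt d\log^2d$. Theorem \ref{th4} also shows that the vector estimate of \cite{DW} does not extend to $p<2$. Unlike \cite{DW,He}, we do not follow the dependence on $p$.

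We have not been able to decide whether the logarithms in Theorems \ref{th2} and \ref{th3} are necessary. In particular, a dimension-free bound for $\RR^\kappa$, $p>2$, is proved here only when $\ell$ stays bounded. The factor $\ell$ enters only through Lemma \ref{orbit}, an inequality on the finite group $G$.

Below, $C$ is an absolute constant and $C_p$ depends only on $p$; both may change from line to line.

\section{Background and outline of the proof.}
We drop the index $\kappa$ from $L,\mu,w,\delta,\RR$. Functions are real valued, and sums over roots run over positive roots. A point is \emph{regular} if it lies on no reflecting hyperplane. For the following facts see \cite{Am,Du,Ro}.

The space $\DD$ of polynomials times $e^{-|x|^2/2}$ is spanned by eigenfunctions of $L$ and is dense in $L^p\cap L^2$ for $1\leq p<\infty$. We have $L\geq1$, $(L+2)\delta_j=\delta_jL$ and $\|\RR f\|_2\leq\sqrt2\|f\|_2$. By Mehler's formula, $P_t=e^{-tL}$ has a positive symmetric kernel and $P_t1\leq1$. Put $\rho=\frac12\nabla\log w=\sum\kappa(\alpha)\alpha/\alpha(x)$. Then
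\begin{equation}\label{lap}
\Delta_\kappa u=\Delta u+2\langle\rho,\nabla u\rangle-2\sum\kappa(\alpha)\frac{u-\sigma_\alpha u}{\alpha(x)^2}.
\end{equation}
For a Schwartz function $u$ and a bounded Lipschitz function $\phi$, this gives
\begin{equation}\label{form}
\int\phi\,Lu\,d\mu=\int\Gamma(u,\phi)\,d\mu,
\end{equation}
where
\[
\Gamma(u,\phi)=\langle\nabla u,\nabla\phi\rangle+|x|^2u\phi+\sum\kappa(\alpha)\frac{(u-\sigma_\alpha u)(\phi-\sigma_\alpha\phi)}{\alpha(x)^2}.
\]
We write $\Gamma(u)=\Gamma(u,u)$. If $u_t=P_tf$, then \eqref{lap} also gives
\begin{equation}\label{heat}
-(\partial_t+L)(u_t^2)=2\Gamma(u_t)-|x|^2u_t^2\geq\Gamma(u_t).
\end{equation}
The product of the positive roots of any root system $R'$ is a harmonic polynomial, so
\begin{equation}\label{cancel}
\sum_{\alpha\neq\beta\in R'_+}\frac{\langle\alpha,\beta\rangle}{\alpha(x)\beta(x)}=0 .
\end{equation}

We use the following classical results, in which $1<p<\infty$.
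\begin{itemize}
\item[(F1)] If $e^{-tB}$ is a symmetric sub-Markovian semigroup, then $\sup_t|e^{-tB}g|$ and\linebreak $(\int_0^\infty|B^{1/2}e^{-tB}g|^2dt)^{1/2}$ have $L^p$ norm at most $C_p\|g\|_p$ \cite{St,Co,CDMY}. The constant does not depend on the semigroup, as one sees by taking direct sums.
\item[(F2)] For $p\geq2$, a martingale $(M_n)_{n\leq N}$ with differences $d_n$ satisfies\linebreak $\|\sum\mathbb{E}(d_n^2|\mathcal{F}_{n-1})\|_{p/2}\leq C_p\|M_N\|_p^2$ \cite{Bu}.
\item[(F3)] Convolution with $s^{-1}1_{\{s_0\leq|s|\leq s_1\}}$, $s_0\geq1$, has norm at most $C_p$ on $\ell^p(\Z)$, hence on $\ell^p(\Z_m)$. This is the truncated form of M.~Riesz's theorem \cite{Ri}.
\item[(F4)] An $L^p$ inequality for a linear operator from scalar functions to Hilbert space valued functions extends to Hilbert space valued inputs, with a loss $C_p$. This follows from Khintchine's inequality.
\end{itemize}

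Let $O$ be a $G$-orbit of roots. We denote by $k$ its multiplicity, by $d_O$ the dimension of its span, and by $\xi_O$ the projection of $\xi$ on this span. An irreducible component contains at most two orbits, so
\begin{equation}\label{two}
\sum_O|\xi_O|^2\leq2|\xi|^2,\qquad\sum_Od_O\leq2d_R .
\end{equation}
By the classification of reflection groups \cite{Hu}, $O$ is of one of three kinds.
\begin{itemize}
\item[(a)] $O$ is classical. Its component is $A_{n-1}$, $D_n$ or $B_n=D_n\cup\{\pm\sqrt2e_a\}$.
\item[(b)] $O$ lies in a component of rank two, and has $m\geq2$ equally spaced mirrors.
\item[(c)] $O$ is any other orbit. It is either $\{\pm\sqrt2e_a\}\subset B_n$ or has at most $240$ elements, so $\sum_{\alpha\in O}\alpha(\xi)^2\leq C|\xi_O|^2$.
\end{itemize}

Fix a parameter $K\geq2$. At each regular point $x$ we divide the roots of $O$ into \emph{near} and \emph{far} ones, and we define a weight $V_O(x)$.

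In case (a), use the coordinates \eqref{cl}, identifying the span of $A_{n-1}$ with a hyperplane of $\R^n$. Let $z_1<\dots<z_n$ be the numbers $x_i$ (type $A$) or $|x_i|$ (type $D$) in increasing order. If the two coordinates occurring in $\alpha$ have ranks $a<b$ in this order, then $|\alpha(x)|\geq z_b-z_a$, and we call $\nu_\alpha=b-a$ the \emph{gap} of $\alpha$. Put
\[
r=\lceil K/k\rceil,\qquad q=2r-1,\qquad S_j=\sum_{a=1}^{n-j}(z_{a+j}-z_a)^{-2},\qquad V_O^2=k^2r^2S_q,
\]
and call $\alpha$ far if $\nu_\alpha\geq q$. Empty sums are zero.

In cases (b) and (c) with $k\geq K$, all roots are far and $V_O^2=k^2\sum_{\alpha\in O}\alpha(x)^{-2}$. In case (b) with $k<K\leq km$, a root is far if $|\alpha(x)|\geq K|x_O|/(km)$, and $V_O=km/|x_O|$. In the remaining cases all roots are near and $V_O=0$.

The weights $V_O$ and $V=(\sum_OV_O^2)^{1/2}$ are $G$-invariant, and $\alpha$ is far at $x$ if and only if $g\alpha$ is far at $gx$. We write $\delta=N+F$, where $F=\sum_OF_O$ and
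\[
Nu=\nabla u+xu+\sum_{\near}\kappa(\alpha)\alpha\frac{u-\sigma_\alpha u}{\alpha(x)},\qquad
F_Ou=k\sum_{\alpha\in O,\ \far}\alpha\frac{u-\sigma_\alpha u}{\alpha(x)}.
\]
We shall show that $N$ is dominated by $\Gamma^{1/2}$, that $F$ is dominated by $V$ in norm, and that $V$ is a Hardy weight. The upper bounds then follow from square function estimates.

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

\begin{lemma}\label{near}
(i) $\sum_{\near}\kappa(\alpha)\alpha(\xi)^2\leq CK|\xi|^2$ for all $\xi$. Consequently $|Nu|^2\leq CK\,\Gamma(u)$.

(ii) For $T>0$, the function $V_T=\min(V,T)$ is Lipschitz and $|\nabla V_T|\leq\frac2KV_T^2$.
\end{lemma}

\begin{proof}
(i) By \eqref{two} it suffices to bound the contribution of $O$ by $CK|\xi_O|^2$. In case (a), each value $j$ of the gap satisfies
\begin{equation}\label{gap}
\sum_{\nu_\alpha=j}\alpha(\xi)^2\leq4|\xi_O|^2,
\end{equation}
and $k(q-1)\leq2K$. In case (b) with $k<K\leq km$, at most $2K/k$ mirrors are near. The other cases are immediate. The bound for $Nu$ follows by the Cauchy--Schwarz inequality.

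(ii) By construction $V^2=\sum W_i^{-2}$, where each $W_i\geq0$ is $\frac2K$-Lipschitz. The gradient of $(W_i)\mapsto(\sum W_i^{-2})^{-1/2}$ has $\ell^1$ norm at most $1$. So, unless $V\equiv0$, the function $1/V$ is $\frac2K$-Lipschitz, and so is $1/V_T=\max(1/V,1/T)$.
\end{proof}

The next lemma is the main ingredient. Hardy inequalities with poles on the walls are studied in \cite{Ve}. Here we need a weight which remains effective when $k$ is small and the rank is large.

\begin{lemma}\label{hardy}
For every locally Lipschitz $u\in L^2(d\mu)$,
\[
\int V^2u^2\,d\mu\leq4\int|\nabla u|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
By truncation we may assume that $u$ has compact support. For each $O$ with $V_O\not\equiv0$ we find a vector field $X$, with values in the span of $O$, such that
\begin{equation}\label{H}
H:=\tfrac12\dv X+\langle\rho,X\rangle-\tfrac14|X|^2\geq\tfrac12V_O^2 .
\end{equation}
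The field will be smooth at regular points, and $w^{1/2}(|X|^2+|\dv X|)$ will be locally bounded. Since $w^{1/2}|\rho|$ is locally integrable, $wX$ is then continuous, vanishes on the walls, and has locally integrable divergence. Expanding $\int|(\nabla u)_O+\frac12Xu|^2d\mu\geq0$ and integrating by parts gives $\int Hu^2d\mu\leq\int|(\nabla u)_O|^2d\mu$. The lemma then follows from \eqref{two}.

In cases (b) and (c) with $k\geq K$, take $X=k\sum_{\alpha\in O}\alpha/\alpha(x)$ and put $\Sigma=\sum_{\alpha\in O}\alpha(x)^{-2}$. Applying \eqref{cancel} to $O$, to another orbit $O'$ and to $O\cup O'$, we get $\langle\rho,X\rangle=|X|^2=2k^2\Sigma$. As $\dv X=-2k\Sigma$, we have $H=(\frac32k^2-k)\Sigma\geq V_O^2$.

In case (b) with $k<K\leq km$, take $X=km\,x_O/|x_O|^2$. Then $\dv X=0$ and $\langle\rho,X\rangle\geq|X|^2=V_O^2$. In these two cases the local boundedness holds because $k\geq2$, respectively $km\geq2$.

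In case (a), take
\[
X=k\sum_{\nu_\alpha\geq r}\frac{\alpha}{\alpha(x)},\qquad\Sigma=\sum_{\nu_\alpha\geq r}\alpha(x)^{-2},\qquad\text{so that}\quad\dv X=-2k\Sigma .
\]
If $b-a\geq r$, then $w^{1/2}$ is locally at most a multiple of $(z_b-z_a)^{kr}$. Since $kr\geq2$, the local boundedness holds.

By symmetry we may assume that $x_a=z_a$ for all $a$. Put $y_a=x_a$, $\omega_a=1$ in type $A$, and $y_a=x_a^2$, $\omega_a=4y_a$ in type $D$. With $\chi_{ab}=1_{\{|a-b|\geq r\}}$, the coordinates of $X$ are
\[
X_a=k\sqrt{\omega_a}\sum_{b\neq a}\frac{\chi_{ab}}{y_a-y_b}.
\]
The contribution of $O$ to $\rho$ is given by the same formula with $\chi\equiv1$. The other orbits do not contribute to $\langle\rho,X\rangle$; for the roots $\sqrt2e_a$ of $B_n$, this is because $\sum_aX_a/x_a=0$. For $a<b<c$ put
\[
E=\frac{\omega_a}{(y_b-y_a)(y_c-y_a)},\qquad E'=\frac{\omega_c}{(y_c-y_a)(y_c-y_b)}.
\]
Since $\omega$ is an affine function of $y$, we have $\omega_b/((y_b-y_a)(y_b-y_c))=-E-E'$. Also $\sum_{a<c}\chi_{ac}(\omega_a+\omega_c)(y_c-y_a)^{-2}=2\Sigma$. Collecting the terms of each triple, we obtain
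\begin{align*}
k^{-2}\langle\rho,X\rangle&=2\Sigma+\sum_{a<b<c}\big[E(\chi_{ac}-\chi_{bc})+E'(\chi_{ac}-\chi_{ab})\big],\\
k^{-2}|X|^2&=2\Sigma+2\sum_{a<b<c}\big[E\chi_{ab}(\chi_{ac}-\chi_{bc})+E'\chi_{bc}(\chi_{ac}-\chi_{ab})\big].
\end{align*}
All the terms are nonnegative, so $|X|^2\leq2\langle\rho,X\rangle$.

Now fix $a,c$ with $c-a\geq r$. There are $r-1$ indices $b$ between them with $\chi_{bc}=0$, and for each of these $E\geq\omega_a(y_c-y_a)^{-2}$. There are also $r-1$ indices with $\chi_{ab}=0$, and for each of these $E'\geq\omega_c(y_c-y_a)^{-2}$. Hence $\langle\rho,X\rangle\geq2k^2r\Sigma$. Since $kr\geq2$ and $S_j$ is nonincreasing in $j$,
\[
H\geq-k\Sigma+\tfrac12\langle\rho,X\rangle\geq\tfrac12k^2r\Sigma\geq\tfrac12k^2r\sum_{j=r}^{q}S_j\geq\tfrac12k^2r^2S_q .
\]
This is \eqref{H}.
\end{proof}

For regular $x$ put $\|u\|_{x,p}=(\sum_{g\in G}|u(gx)|^p)^{1/p}$. Let $\ell_O=\ell$ if $O$ is classical, and $\ell_O=1$ otherwise.

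\begin{lemma}\label{orbit}
For $1<p<\infty$ we have
\begin{itemize}
\item[(i)] $\|F_Ou\|_{x,p}\leq C_p\,d_O^{(\frac1p-\frac12)_+}\ell_O^{|1-\frac2p|}V_O(x)\|u\|_{x,p}$,
\item[(ii)] $\|\langle\xi,F_Ou\rangle\|_{x,p}\leq C_p|\xi_O|\,\ell_O^{|1-\frac2p|}V_O(x)\|u\|_{x,p}$,
\item[(iii)] $\sum_{\alpha\in O,\ \far}k/|\alpha(x)|\leq C\sqrt{d_O}\,\log(2h)V_O(x)$.
\end{itemize}
If $R$ is in standard position and $\xi=e_j$, then (ii) holds without the factor $\ell_O^{|1-2/p|}$.
\end{lemma}

\begin{proof}
We may assume that $O$ has far roots. Write $F_Ou=u\,\Theta1-\Theta u$, where
\begin{equation}\label{theta}
\Theta u(gx)=k\sum_{\beta\ \far\text{ at }x}\frac{g\beta}{\beta(x)}\,u(g\sigma_\beta x).
\end{equation}
Since $|\Theta1|$ is constant on $Gx$, a bound for $\Theta$ in $\|\cdot\|_{x,p}$ gives twice that bound for $F_O$.

\emph{1) Cases (a) and (c), $p=1$ and $p=\infty$.} In case (a), let $j\geq q$ and $i=\lfloor j/q\rfloor$. By convexity,
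\[
(z_{a+j}-z_a)^{-2}\leq i^{-3}\sum_{l=0}^{i-1}(z_{a+(l+1)q}-z_{a+lq})^{-2}.
\]
As $i\geq j/(2q)$, it follows that
\begin{equation}\label{S}
(z_{a+j}-z_a)^{-2}\leq8(q/j)^3S_q,\qquad S_j\leq4(q/j)^2S_q .
\end{equation}
We have $\sum_{q\leq j<n}1/j\leq C\ell$, because $q\geq\max(1,1/k)$. So \eqref{gap} and \eqref{S} give
\[
\sum_{\far}\frac{\alpha(\xi)^2}{\nu_\alpha}\leq C\ell_O|\xi_O|^2,\qquad\sum_{\far}\frac{k^2\nu_\alpha}{\alpha(x)^2}\leq C\ell_OV_O^2 .
\]
The same holds in case (c), with $\nu_\alpha=1$. Summing the first inequality over a basis gives $\sum_{\far}1/\nu_\alpha\leq C\ell_Od_O$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{abs}
\sum_{\far}\frac{k|\alpha(\xi)|}{|\alpha(x)|}\leq C\ell_O|\xi_O|V_O,\qquad\sum_{\far}\frac{k}{|\alpha(x)|}\leq C\ell_O\sqrt{d_O}\,V_O .
\end{equation}
The second bound gives (iii), since $n\leq h$, and it gives (i) for $p=1$. The first gives (i) and (ii) for $p=\infty$. It also gives (ii) for $p=1$, because $|\alpha(\xi)/\alpha(x)|$ and the property of being far are unchanged when $x$ is replaced by $\sigma_\alpha x$.

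Suppose that $R$ is in standard position, $O$ is classical, $\xi$ is a coordinate vector and $\xi_O\neq0$. Then $|\xi_O|\geq1/\sqrt2$, and at most four positive roots of each gap involve $\xi$. By \eqref{S}, the first sum in \eqref{abs} is at most
\[
Ck\sum_{j\geq q}(q/j)^{3/2}S_q^{1/2}\leq CkqS_q^{1/2}\leq C|\xi_O|V_O .
\]
So (ii) holds without $\ell_O$ for $p=1$ and $p=\infty$, hence for all $p$.

\emph{2) Cases (a) and (c), $p=2$.} In case (c) we have $|\Theta u|^2\leq Ck^2\sum(\sigma_\alpha u)^2/\alpha(x)^2$, and we sum over $Gx$. In case (a), \eqref{theta} gives
\[
\|\Theta u\|_{x,2}^2=k^2\sum_{\beta,\beta'\ \far}\frac{\langle\beta,\beta'\rangle}{\beta(x)\beta'(x)}\sum_{g\in G}u(gx)\,u(g\sigma_\beta\sigma_{\beta'}x).
\]
Two distinct non-orthogonal positive roots of $O$ lie in a unique subsystem of type $A_2$. The inner sum is the same for all pairs of distinct roots in that subsystem, since $\sigma_\beta\sigma_{\beta'}$ is one of two mutually inverse rotations. If all three positive roots of the subsystem are far, its contribution vanishes by \eqref{cancel}.

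A given far root is non-orthogonal to at most $8q$ near roots. So it lies in at most $8q$ of the remaining subsystems. Using $2|\beta(x)\beta'(x)|^{-1}\leq\beta(x)^{-2}+\beta'(x)^{-2}$ and then \eqref{S}, we get
\[
\|\Theta u\|_{x,2}^2\leq Ck^2q\sum_{j\geq q}S_j\,\|u\|_{x,2}^2\leq CV_O(x)^2\|u\|_{x,2}^2 .
\]
Thus (i) and (ii) hold for $p=2$. The Riesz--Thorin theorem completes cases (a) and (c).

\emph{3) Case (b).} In both subcases $km/|x_O|\leq CV_O$, and $k/|\alpha(x)|\leq V_O$ for each far root. Use polar coordinates in the span of $O$, with mirrors at the angles $\pi j/m$. Let $x_l$ and $x_l'$, $l\in\Z_m$, be the points of $Gx$ with angles $\varphi+2\pi l/m$ and $-\varphi+2\pi l/m$, the other coordinates being fixed. The reflection in the mirror $j=l+i$ maps $x_l$ to $x_i'$. If $e_{\rm rad}$ and $e_{\rm ang}$ are the radial and angular unit vectors at $x_l$, then
\[
\Theta u(x_l)=\frac{k}{|x_O|}\sum_{i\in\Z_m}\chi(l-i)\Big[e_{\rm rad}+\cot\Big(\varphi+\frac{\pi(l-i)}m\Big)e_{\rm ang}\Big]u(x_i'),
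\]
where $\chi$ selects the far roots. The radial part has norm at most $km/|x_O|$ on $\ell^p(\Z_m)$.

The angular part is a convolution with $k|x_O|^{-1}c(s)$, where $c(s)=\chi(s)\cot(\varphi+\pi s/m)$. After a shift of $s$ we may take $|\varphi|\leq\pi/(2m)$ and $-m/2<s\leq m/2$. Then
\[
\Big|\cot\Big(\varphi+\frac{\pi s}m\Big)-\frac m{\pi s}\Big|\leq C\Big(1+\frac m{s^2}\Big),\qquad s\neq0 .
\]
Moreover $\chi$ agrees with $1_{\{s_0\leq|s|<m/2\}}$, for some $s_0\geq1$, except at a bounded number of points. So $c$ is $m/\pi$ times a kernel as in (F3), plus a kernel of $\ell^1$ norm at most $Cm+|c(0)|$. Since $k|c(0)|/|x_O|\leq CV_O$, we get $\|\Theta u\|_{x,p}\leq C_pV_O\|u\|_{x,p}$. This gives (i) and (ii). Summing absolute values instead gives (iii), as $m\leq h$.
\end{proof}

To treat the two theorems together, let $(\Pi,\Lambda)$ be one of the pairs
\[
\big(\mathrm{id},\ d_R^{(\frac1p-\frac12)_+}\ell^{|1-\frac2p|}\big),\qquad
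\big(\langle\xi,\cdot\rangle,\ \ell^{|1-\frac2p|}\big),\qquad
\big(\langle e_j,\cdot\rangle,\ 1\big).
\]
Here $|\xi|=1$, and the last pair is allowed only in standard position. We must prove that $\|\Pi\RR f\|_p\leq C_p\Lambda\|f\|_p$. For a family $u_t$ of scalar or vector functions we write $[u]_p=\|(\int_0^\infty|u_t|^2dt)^{1/2}\|_p$.

\begin{prop}\label{farprop}
For $1<p<\infty$ we have $[\Pi Fu]_p\leq C_p\Lambda\,[Vu]_p$.
\end{prop}

\begin{proof}
By (F4) it suffices to show that $\|\Pi Fu\|_p\leq C_p\Lambda\|Vu\|_p$ for a single function $u$. Since $V$ and $\mu$ are invariant, it suffices to prove this with $\|\cdot\|_{x,p}$ in place of $\|\cdot\|_p$.

If $\Pi=\langle\xi,\cdot\rangle$, sum Lemma \ref{orbit}(ii) and use $\sum|\xi_O|V_O\leq\sqrt2\,V$. If $\Pi=\mathrm{id}$, note that $|Fu|^2\leq2\sum|F_Ou|^2$. For $p\geq2$, use Minkowski's inequality and Lemma \ref{orbit}(i). For $p\leq2$, use $\|Fu\|_{x,p}^p\leq2\sum\|F_Ou\|_{x,p}^p$, Lemma \ref{orbit}(i), and H\"older's inequality
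\[
\sum d_O^{1-p/2}V_O^p\leq(2d_R)^{1-p/2}V^p.\qedhere
\]
\end{proof}

From now on $K=9p$. The next lemma uses Stein's argument \cite{St} with one-sided differences, as in \cite{Dun,LZ}.

\begin{lemma}\label{small}
If $1<p\leq2$, $f\in\DD$ and $u_t=P_tf$, then
\[
[Vu]_p\leq C_p\|f\|_p,\qquad[\Pi Nu]_p\leq C_p\Lambda\|f\|_p .
\]
\end{lemma}

\begin{proof}
By linearity we may replace $f$ by its positive or negative part. Then $u=u_t$ is a positive Schwartz function for $t>0$, unless $f=0$. Put
\[
\phi_\alpha=\kappa(\alpha)^{1/2}\frac{(u-\sigma_\alpha u)_+}{\alpha(x)},\qquad Q=|\nabla u|^2+|x|^2u^2+\sum\phi_\alpha^2+V^2u^2 .
\]
Apply \eqref{form} with $\phi=(u+\eta)^{p-1}-\eta^{p-1}$, apply Lemma \ref{hardy} to $(u+\eta)^{p/2}-\eta^{p/2}$, and let $\eta\to0$. Since $a^{p-1}-b^{p-1}\geq(p-1)a^{p-2}(a-b)$ for $a\geq b>0$, we get
\[
\int u^{p-2}Q\,d\mu\leq C_p\int u^{p-1}Lu\,d\mu=-\frac{C_p}{p}\frac d{dt}\|u_t\|_p^p .
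\]
With $u^*=\sup_tu_t$, H\"older's inequality and (F1) give
\[
[Q^{1/2}]_p^p\leq\|u^*\|_p^{p(2-p)/2}\Big(\int_0^\infty\!\!\int u^{p-2}Q\,d\mu\,dt\Big)^{p/2}\leq C_p\|f\|_p^p .
\]
This contains the first estimate.

Let $c_\alpha(x)$ be $\kappa(\alpha)^{1/2}$ if $\alpha$ is near at $x$, and $0$ otherwise. Then $\sigma_\alpha c_\alpha=c_\alpha$ and
\[
Nu=\Big(\nabla u+xu+\sum c_\alpha\phi_\alpha\,\alpha\Big)+\sum c_\alpha(\sigma_\alpha\phi_\alpha)\,\alpha .
\]
By Lemma \ref{near}, the bracket is at most $C(KQ)^{1/2}$. Consider the linear map
\[
(\psi_\alpha)\longmapsto\sum c_\alpha(\sigma_\alpha\psi_\alpha)\,\Pi\alpha
\]
on families of $L^2(dt)$-valued functions, normed pointwise by $(\sum|\psi_\alpha|^2)^{1/2}$. By Lemma \ref{near} and the invariance of $\mu$, its norm on $L^2$ is at most $C\sqrt K$. Changing variables in each term shows that its norm on $L^1$ is at most $\sup_x(\sum c_\alpha^2|\Pi\alpha|^2)^{1/2}$. This is at most $C\sqrt{Kd_R}$ if $\Pi=\mathrm{id}$, and at most $C\sqrt K$ otherwise. By interpolation its norm on $L^p$ is at most $C_p\Lambda$. Applying it to $(\phi_\alpha)$ proves the second estimate.
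\end{proof}

In the next lemma, (i) is proved like a Rellich inequality (compare \cite{DH}), and (ii) is a form of an inequality of Meyer \cite{Me}.

\begin{lemma}\label{large}
If $p\geq4$, $f\in\DD$ and $u_t=P_tf$, then
\[
\text{(i)}\ \ [Vu]_p^2\leq8p\|f\|_p^2,\qquad\text{(ii)}\ \ \Big\|\int_0^\infty P_t\Gamma(u_t)\,dt\Big\|_{p/2}\leq C_p\|f\|_p^2 .
\]
\end{lemma}

\begin{proof}
(i) The function $U=\int_0^\infty u_t^2dt$ is a polynomial times $e^{-|x|^2}$, and $LU\leq f^2$ by \eqref{heat}. Put
\[
s=p/2,\qquad\Psi=V_T^{s-1},\qquad a=\Psi\nabla U^{s/2},\qquad b=U^{s/2}\nabla\Psi,\qquad I=\int V_T^{2s}U^s\,d\mu .
\]
As $\Psi$ is invariant, the reflection terms in $\Gamma(U,\Psi^2U^{s-1})$ are nonnegative. Therefore
\[
\Gamma(U,\Psi^2U^{s-1})\geq\frac{4(s-1)}{s^2}|a|^2+\frac4s\langle a,b\rangle\geq\frac1{2s}|a+b|^2-\frac5s|b|^2 .
\]
Lemma \ref{hardy}, applied to $\Psi U^{s/2}$, gives $\int|a+b|^2d\mu\geq I/4$. Lemma \ref{near}(ii) with $K=18s$ gives $\int|b|^2d\mu\leq I/81$. Hence, by \eqref{form} and H\"older's inequality,
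\[
\frac I{16s}\leq\int f^2\,\Psi^2U^{s-1}d\mu\leq\|f\|_p^2\,I^{1-1/s}.
\]
Letting $T\to\infty$ proves (i).

(ii) Fix $\varepsilon>0$ and consider the following Markov chain $(X_n,\eta_n)$ on $\R^d\times\{\pm1\}$. The point moves according to the kernel of $P_\varepsilon$ and keeps its sign. With the remaining probability $1-P_\varepsilon1(x)$, it stays at $x$ and its sign is resampled uniformly. The chain is reversible for the product of $\mu$ and the uniform measure, and we start it from this measure.

Fix $n_0$ and put $M_n=\eta_nu_{n\varepsilon}(X_n)$. Conditionally on $(X_{n_0},\eta_{n_0})$, the sequence $M_{n_0},\dots,M_0$ is a martingale. The conditional variance of $M_n-M_{n+1}$ is at least $D_n(X_{n+1})$, where by \eqref{heat}
\[
D_n:=P_\varepsilon(u_{n\varepsilon}^2)-u_{(n+1)\varepsilon}^2\geq\int_{n\varepsilon}^{(n+1)\varepsilon}P_{(n+1)\varepsilon-t}\Gamma(u_t)\,dt .
\]
By (F2), $\sum_{n<n_0}D_n(X_{n+1})$ has $L^{p/2}$ norm at most $C_p\|f\|_p^2$. Its conditional expectation given $(X_0,\eta_0)$ dominates $\sum_{n<n_0}P_{(n+1)\varepsilon}D_n(X_0)$. Letting $n_0\to\infty$, we obtain
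\[
\Big\|\int_0^\infty P_{2\varepsilon\lceil t/\varepsilon\rceil-t}\,\Gamma(u_t)\,dt\Big\|_{p/2}\leq C_p\|f\|_p^2 .
\]
Fatou's lemma, as $\varepsilon\to0$, gives (ii).
\end{proof}

We can now finish the proof. Let $f\in\DD$, and let $g$ take values in the target space of $\Pi$, with components in $\DD$. Put $u_t=P_tf$ and $v_t=(L+2)^{1/2}e^{-t(L+2)}g$. By (F1) and (F4), $[v]_{p'}\leq C_p\|g\|_{p'}$. Since $(L+2)\delta_j=\delta_jL$, a computation on eigenfunctions gives
\[
\int\langle\Pi\RR f,g\rangle\,d\mu=3\int_0^\infty\!\!\int\langle\Pi Nu_t+\Pi Fu_t,\,v_{2t}\rangle\,d\mu\,dt .
\]
Suppose that $p\leq2$ or $p\geq4$. By Proposition \ref{farprop} and Lemmas \ref{small} and \ref{large}(i), the term with $F$ is at most $C_p\Lambda\|f\|_p\|g\|_{p'}$. If $p\leq2$, Lemma \ref{small} gives the same bound for the term with $N$.

If $p\geq4$, we use $|v_{2t}|\leq P_t|v_t|$, the symmetry of $P_t$, Lemma \ref{near}(i) and Lemma \ref{large}(ii). They bound the term with $N$ by
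\[
3\int_0^\infty\!\!\int(P_t|Nu_t|)\,|v_t|\,d\mu\,dt\leq C_p\int_0^\infty\!\!\int(P_t\Gamma(u_t))^{1/2}|v_t|\,d\mu\,dt\leq C_p\|f\|_p\|g\|_{p'} .
\]
Thus $\|\Pi\RR f\|_p\leq C_p\Lambda\|f\|_p$. The range $2<p<4$ follows by interpolation. This proves Theorems \ref{th1} and \ref{th2}.\qed

\subsection{Proof of Theorem \ref{th3}}
Let $B=L^{1/2}$. We use the obstacle decomposition that Ouyang, Spector and Stockdale \cite{OSS} brought to this subject; see also \cite{CJLL,Mu}. We include a short proof in the spirit of \cite{BS}.

\begin{lemma}\label{obst}
Let $f\in L^1\cap L^2$ and $\tau>0$. Then $f=b+Bu$ with $u$ in the domain of $B$ and
\[
\|b\|_2^2\leq\tau\|f\|_1,\qquad\mu\{u\neq0\}\leq\|f\|_1/\tau .
\]
\end{lemma}

\begin{proof}
Let $\beta_\varepsilon(s)=\tau\max(-1,\min(1,s/\varepsilon))$. Since $B\geq1$, convex minimization gives a solution of $Bu_\varepsilon+\beta_\varepsilon(u_\varepsilon)=f$. The semigroup $e^{-tB}$ is sub-Markovian by subordination. Hence $\int\eta(u_\varepsilon)Bu_\varepsilon\,d\mu\geq0$ for every nondecreasing Lipschitz function $\eta$ with $\eta(0)=0$. Letting $\eta$ tend to the sign function gives $\|\beta_\varepsilon(u_\varepsilon)\|_1\leq\|f\|_1$.

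Along a sequence $\varepsilon\to0$, the functions $\beta_\varepsilon(u_\varepsilon)$ therefore converge weakly in $L^2$ to some $b$ with $|b|\leq\tau$ and $\|b\|_1\leq\|f\|_1$. As $B^{-1}$ is compact, we may assume that $u_\varepsilon\to u=B^{-1}(f-b)$ almost everywhere. Then $|b|=\tau$ on $\{u\neq0\}$, and both estimates follow.
\end{proof}

Take $K=2$. Let $u$ be in the domain of $B$, and let $\Omega=\{u\neq0\}$. By density, $\int\Gamma(u)d\mu=\|Bu\|_2^2$ and $\|Vu\|_2\leq2\|Bu\|_2$, and $\RR Bu=\delta u=Nu+Fu$ almost everywhere. We claim that
\begin{equation}\label{L1}
\|\delta u\|_1\leq C\sqrt{d_R}\,\log(2h)\,\mu(\Omega)^{1/2}\|Bu\|_2 .
\end{equation}
Indeed, $\nabla u+xu$ vanishes almost everywhere outside $\Omega$. The function $|u-\sigma_\alpha u|/|\alpha(x)|$ is $\sigma_\alpha$-invariant and vanishes outside $\Omega\cup\sigma_\alpha\Omega$. Lemma \ref{near}(i) therefore gives $\|Nu\|_1\leq C\sqrt{d_R}\int_\Omega\Gamma(u)^{1/2}d\mu$. Lemma \ref{orbit}(iii) and \eqref{two} give $\|Fu\|_1\leq C\sqrt{d_R}\log(2h)\|Vu\|_1$. The Cauchy--Schwarz inequality now yields \eqref{L1}.

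Let $J=\lceil\log_2h\rceil$. For $0\leq j\leq J$, let $f=b_j+Bu_j$ be the decomposition of Lemma \ref{obst} at the level $\tau_j=2^j\sqrt{d_R}\,\lambda$. Then
\[
\RR f=\RR b_0+\sum_{j<J}\delta(u_j-u_{j+1})+\delta u_J .
\]
By the $L^2$ bound, $\mu\{|\RR b_0|>\lambda/2\}\leq8\sqrt{d_R}\|f\|_1/\lambda$.

Next, $u_j-u_{j+1}$ vanishes outside a set of measure at most $2\|f\|_1/\tau_j$, and
\[
\|B(u_j-u_{j+1})\|_2^2=\|b_{j+1}-b_j\|_2^2\leq6\tau_j\|f\|_1 .
\]
By \eqref{L1}, the middle sum has $L^1$ norm at most $CJ\sqrt{d_R}\log(2h)\|f\|_1$.

Finally, $\delta u_J$ vanishes almost everywhere outside $\{u_J\neq0\}$ and its $|R_+|$ reflections. Since $|R_+|\leq d_Rh/2$, their union has measure at most $d_Rh\|f\|_1/\tau_J\leq\sqrt{d_R}\|f\|_1/\lambda$. Theorem \ref{th3} follows from Chebyshev's inequality.\qed

\subsection{The Dunkl Laplacian and the proof of Theorem \ref{th4}}\label{last}
Let $\nabla_\kappa=(T_1^\kappa,\dots,T_d^\kappa)$. For $\varepsilon\geq0$ put
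\[
L_\varepsilon=-\Delta_\kappa+\varepsilon^2|x|^2,\qquad\RR_\varepsilon=(\nabla_\kappa+\varepsilon x)L_\varepsilon^{-1/2}.
\]
For $\varepsilon>0$, the operator $\RR_\varepsilon$ is conjugate to $\RR$ by a dilation, so it has the same norms.

The Schwartz space is a common core of the $L_\varepsilon$, so $L_\varepsilon\to L_0$ in the strong resolvent sense. For Schwartz $\phi$ it follows that
\[
L_\varepsilon^{1/2}\phi=L_\varepsilon^{1/2}(1+L_\varepsilon)^{-1}(\phi+L_\varepsilon\phi)\longrightarrow L_0^{1/2}\phi\quad\text{in }L^2 .
\]
The uniform $L^2$ bound then gives $\RR_\varepsilon L_0^{1/2}\phi\to\nabla_\kappa\phi$. By density, $\RR_\varepsilon f\to\RR_0f$ in $L^2$ for every $f\in L^2$. By Fatou's lemma, every strong or weak type bound for $\Pi\RR$ also holds for $\Pi\RR_0$. So Theorems \ref{th1}--\ref{th3} hold for $\RR_0$, and it suffices to prove Theorem \ref{th4} for $\RR_0$.

We test $\RR_0$ by means of a function supported in one chamber, in analogy with Lamberton's example on the discrete cube (see \cite{LP}). Let $\alpha_1,\dots,\alpha_{d_R}$ be the simple roots, and let $\Omega=\{x:1<\alpha_i(x)<2\text{ for all }i\}$. We first note that
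\begin{equation}\label{sum}
\sum_\alpha\sup_\Omega\alpha(x)^{-2}\leq Cd_R .
\end{equation}
Indeed, each supremum is the value at a point where $\alpha_i(x)=1$ for all $i$. At such a point a classical orbit has $z_{a+j}-z_a=j$, and the root $\sqrt2e_a$ of $B_n$ has value at least $a$. The roots of a component $I_2(m)$ have the values $\sin((j+\frac12)\pi/m)/\sin(\pi/2m)$, $0\leq j<m$. The other orbits belong to a finite list. This proves \eqref{sum}. By \eqref{cancel} and \eqref{sum}, $|\rho|^2\leq Ck^2d_R$ and $|\dv\rho|\leq Ckd_R$ on $\Omega$.

Let $1<p\leq2$. Let $\phi(t)=\exp(-1/((t-1)(2-t)))$ on $(1,2)$, and $\phi=0$ elsewhere. Put
\[
\Phi(x)=\psi(x'')\prod_i\phi(\alpha_i(x)),\qquad u=w^{-1/p}\Phi .
\]
Here $x''$ is the component of $x$ orthogonal to $R$, and $\psi$ is a bump function so dilated that $\|\Delta\psi\|_{L^p(dx'')}\leq\|\psi\|_{L^p(dx'')}$. We omit $\psi$ if $d_R=d$. A direct computation gives
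\[
w^{1/p}\big(\Delta u+2\langle\rho,\nabla u\rangle\big)=\Delta\Phi+\Big(2-\frac4p\Big)\langle\rho,\nabla\Phi\rangle+\Big[\Big(\frac4{p^2}-\frac4p\Big)|\rho|^2-\frac2p\dv\rho\Big]\Phi .
\]
The Gram matrix of the simple roots has at most $3d_R$ nonzero entries, and its norm is at most $4$. The first fact gives $\|\Delta\Phi\|_{L^p(dx)}\leq Cd_R\|\Phi\|_{L^p(dx)}$. The second gives
\[
|\langle\rho,\nabla\Phi\rangle|\leq2|\rho|\,|\Phi|\Big(\sum_i(\phi'/\phi)^2(\alpha_i(x))\Big)^{1/2}.
\]
In the variables $\alpha_i(x)$ and $x''$, the measure $|\Phi|^pdx$ is a product. By Jensen's inequality, the last expression therefore has $L^p(dx)$ norm at most $Ckd_R\|\Phi\|_{L^p(dx)}$. By \eqref{sum}, the reflection term of \eqref{lap} has norm at most $Ckd_R\|u\|_p$. Altogether,
\[
\|L_0u\|_p\leq C(1+k)^2d_R\|u\|_p .
\]

The Dunkl heat semigroup is contractive on $L^p$, so $\|u-e^{-tL_0}u\|_p\leq\min(2\|u\|_p,t\|L_0u\|_p)$. Hence $f=L_0^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-e^{-tL_0}u)\,t^{-3/2}dt$ satisfies
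\[
\|f\|_p\leq C\|u\|_p^{1/2}\|L_0u\|_p^{1/2}\leq C(1+k)\sqrt{d_R}\,\|u\|_p .
\]
On the other hand, the sets $\sigma_{\alpha_i}\Omega$ lie in $d_R$ different chambers. On $\sigma_{\alpha_i}\Omega$ the only nonzero term of $\RR_0f=\nabla_\kappa u$ is $-k\alpha_i\,\sigma_{\alpha_i}u/\alpha_i(x)$, whose length is at least $k|\sigma_{\alpha_i}u|/\sqrt2$. Thus
\[
\|\RR_0f\|_p\geq\frac k{\sqrt2}\,d_R^{1/p}\|u\|_p ,
\]
which proves the first inequality of Theorem \ref{th4}. The second follows from the case $p=4/3$, since the Marcinkiewicz theorem and the $L^2$ bound give
\[
\|\RR_0\|_{L^{4/3}\to L^{4/3}}^2\leq C\|\RR_0\|_{L^1\to L^{1,\infty}} .
\]
This completes the proof.\qed

\end{document}
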